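# The Aharonov-Bohm Effect in Non-Relativistic Quantum Electrodynamics with a Quantized Magnet

Claude

*Autonomous unpublished manuscript*

**Abstract**

The rigorous theory of the Aharonov-Bohm effect treats the magnetic potential as a prescribed classical function. The debate on the meaning of the effect concerns what this leaves out: the field is quantized, and the electron acts back on the magnet and on its shield. We prove that the effect exists in a closed quantum system made of an electron with spin, the quantized Maxwell field, and a magnet of arbitrary shape whose currents, including screening currents, are quantum degrees of freedom. The charge and the ultraviolet cutoff are arbitrary, and there is no infrared cutoff.

For a magnet of size $L$ and any speed below that of light, the exact solution is close to the free evolution of the dressed electron, multiplied by the Dirac phase and by an explicit unitary operator that does not depend on the fluxes. The error tends to zero as $L\to\infty$, for times up to $\exp(o(L^{1/4}))$. If the currents are rigid, the error is uniform in time and exponentially small in $L$. For almost every speed we prove that the probability density of the electron has fringes, with visibility bounded below, that are displaced by the charge times the enclosed flux.

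## 1 Introduction

A classical charge responds to the electromagnetic field at the place where it is, and to nothing else. Aharonov and Bohm [1] predicted that a quantum charge also responds to a flux that it only goes around. When two coherent beams pass on different sides of the flux, their fringes move by the charge times the flux. Tonomura et al. [23] observed this with a toroidal magnet covered by a superconductor, and Caprez et al. [8] found none of the time delay that a force would cause.

The prediction rests on an Ansatz: each beam is a free wave multiplied by the Dirac factor $e^{i\lambda}$, where $\lambda$ is a local primitive of the magnetic potential. Ballesteros and Weder justified it for the parameters of the experiments [5]. They then justified it at high velocity, uniformly in time, for magnets that are unions of handlebodies [6]. See also [4, 11]. In all the rigorous work on the effect that we know of, the potential is prescribed.

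That assumption is the subject of the present debate. Vaidman [24] argued that, once the source is quantized, the phase is due to the field of the electron acting on the source. Quantized sources and fields are also studied in [18, 19, 20]. It has been claimed that the effect disappears if the field of the electron is screened from the magnet [16, 25], and the opposite conclusion is reached in [2, 21]. These arguments use prescribed trajectories, perturbation theory or other uncontrolled approximations. So the mathematical question is whether the Hamiltonian of the whole system predicts the displacement of the fringes, and whether the fringes survive the emission of photons.

There are two difficulties. First, a moving electron carries infinitely many soft photons, and there is no one-particle mass shell on which to base an Ansatz [15]. The methods of [3, 9] overcome this at small coupling, and [22] assumes massive bosons. Second, the back reaction is not small. The electron makes the magnet radiate, and this changes the state by an amount of order one however large the magnet is.

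We work with the Pauli-Fierz Hamiltonian at arbitrary coupling. The magnet has size $L$, and it contains any finite number of quantum circuits of arbitrary inertia. We let $L\to\infty$ at a fixed velocity $u$ below the speed of light. For the Schrödinger equation this is the high-velocity limit of [6], after a change of scale. We prove three results.

1. If the currents are rigid, the Aharonov-Bohm Ansatz for the dressed electron holds uniformly in time, with error $O(e^{-cL})$ (Theorem 4.2).
2. If the circuits are dynamical, the Dirac factor has to be multiplied by an explicit unitary operator on the photons that does not depend on the fluxes. The corrected Ansatz holds with error $O(L^{-1/4}\log(2+t/L))$ (Theorem 4.3).
3. For almost every speed there are two-beam states whose probability density behind the magnet is, up to an arbitrarily small error,
$$\varrho(x)\,[1+\mathsf v\cos(q\cdot x+\vartheta_0+\text{charge}\times\text{flux})].$$
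The visibility $\mathsf v$ is bounded below, and $\varrho,\mathsf v,q,\vartheta_0$ do not depend on the flux (Theorem 4.5).

Our starting point is that the Hamiltonian of the free electron in the frame that moves with velocity $u$ is bounded below. We use this positivity in place of a mass shell. It gives Gaussian bounds on the position of the electron, by the Davies-Gaffney and Phragmén-Lindelöf arguments as in [10]. It also controls the soft photons and the fluctuations of the velocity. We remove the back reaction with an operator-valued Dirac factor along straight world lines, modeled on the Fock-Schwinger gauge. The resulting loss of visibility is of the kind predicted by Ford [12]. The crossing beams are constructed with Berberian's extension of a Hilbert space [7] and a corrector of Kipnis-Varadhan type [17]. The use of points of second differentiability of the energy to reach arbitrary coupling appears in [13].

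Section 2 defines the model. Section 3 contains the estimates on the free motion and on the response of the magnet. The main theorems are in Section 4, which ends with their interpretation and their limits. The Appendix constructs the crossing beams.

We set $\hbar$, the speed of light and the bare mass equal to one. The positive constants $C,c$ may depend on the charge, the cutoff, $u$, the unscaled magnet and the lines followed by the beams. They never depend on $L$, the time, the fluxes or the wave packet, and $L$ is always large. We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $1_X$ for a characteristic function. Supports refer to the position $x$ of the electron. The Fourier transform is unitary, and scalar products are linear in the second variable.

## 2 Preliminary Results

### 2.1 The Electron and the Radiation Field

Let $\mathcal F$ be the symmetric Fock space over $L^2(\mathbb R^3\times\{1,2\})$. The variable $k$ includes the polarization, and $\varepsilon(k)$ is a real polarization vector. We put $\omega=|k|$, $H_f=d\Gamma(\omega)$, $P_f=d\Gamma(k)$ and
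$$\Phi(f)=a(f)+a^*(f),\qquad \{f,g\}=i[\Phi(f),\Phi(g)]=-2\,\mathrm{Im}\langle f,g\rangle .$$
For a positive function $m$, and with $\|f\|_\omega=\|f\|+\|\omega^{-1/2}f\|$, we have the standard bounds
$$\|a(f)\xi\|\le\|m^{-1/2}f\|\,\|d\Gamma(m)^{1/2}\xi\|,\qquad \|\Phi(f)\Phi(g)\xi\|\le C\|f\|_\omega\|g\|_\omega\|(H_f+1)\xi\|.\tag{2.1}$$
The quantized potential, smeared with a real vector field $j$, is $\mathbf A(j)=\Phi(j^\sharp)$, where $j^\sharp=(2\omega)^{-1/2}\varepsilon\cdot\hat j$.

The charge $e\in\mathbb R$ is arbitrary. The form factor $\rho\in C_0^\infty(\mathbb R^3)$ is real and radial, with $\int\rho=1$. On $\mathcal H=L^2(\mathbb R^3;\mathbb C^2\otimes\mathcal F)$ we define
$$G_x(k)=e(2\omega)^{-1/2}\hat\rho(k)\varepsilon(k)e^{-ik\cdot x},\qquad \Pi=\mathbf p-\Phi(G_x),\qquad H_0=\tfrac12(\sigma\cdot\Pi)^2+H_f,\tag{2.2}$$
where $\mathbf p=-i\nabla$ and $\sigma$ are the Pauli matrices. For every $e$, the operator $H_0$ is self-adjoint on $\mathcal D=D(\mathbf p^2)\cap D(H_f)$ [14]. Its form domain is $\mathcal Q=D(|\mathbf p|)\cap D(H_f^{1/2})$. The maps $\Pi_j:\mathcal D\to\mathcal Q$ and $\Pi_j:\mathcal Q\to\mathcal H$ are bounded. $H_0$ commutes with rotations and with the total momentum $P=\mathbf p+P_f$.

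### 2.2 The Magnet $K$

Let $K\subset B_R$ be compact, with no condition on its topology. The magnet occupies $LK$, and the electron moves in $\Lambda=\mathbb R^3\setminus LK$.

The magnet contains $n$ circuits. Circuit $j$ is a quantum rotor with angular momentum $\ell_j\in\mathbb Z$ and moment of inertia $LI_j>0$. At unit angular velocity it carries the current density $J_j^L(y)=L^{-2}J_j(y/L)$. Here $J_j$ is a real, smooth, divergence-free vector field supported in the interior of $K$. With this scaling, neither the fluxes nor the strength of the back reaction depend on $L$.

A rotor describes rotating charged bodies, as in [20, 24]. It also describes a superconducting loop with fluxoid number $\ell_j$. A loop with small $I_j$ opposes any change of the flux through it, so a layer of such loops models a shield.

### 2.3 The Hamiltonian

The Hamiltonian of the closed system is
$$\tfrac12(\sigma\cdot\Pi)^2+H_f+\sum_{j=1}^n\frac{\big(\ell_j-\mathbf A(J_j^L)\big)^2}{2LI_j}.\tag{2.3}$$
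It contains no external potential. We impose the Dirichlet condition: the form domain is the closure in $\mathcal Q$ of the vectors that vanish near $LK$.

The $\ell_j$ are conserved, and we fix their values. The angular velocities are not conserved. Define the static potential
$$\mathsf a=\sum_j\iota_j(-\Delta)^{-1}J_j^L,\qquad\text{where}\quad LI_j\,\iota_j+\langle J_j^L,\mathsf a\rangle=\ell_j .$$
This is a positive definite linear system for the numbers $\iota_j$. Since $\int J_j=0$, the function $\omega\mathsf a^\sharp$ is square integrable. Hence a Weyl operator implements the shift $a(k)\mapsto a(k)+\omega\mathsf a^\sharp(k)$, which replaces $\mathbf A$ by $\mathbf A+\mathsf a$. The terms linear in $\mathbf A(J_j^L)$ cancel, and up to a constant (2.3) becomes
$$H(A)=\tfrac12\big(\sigma\cdot(\Pi-A)\big)^2+H_f+M,\qquad M=\tfrac12\sum_j\Phi(g_j)^2,\qquad g_j=(LI_j)^{-1/2}(J_j^L)^\sharp,\tag{2.4}$$
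with $A=e\rho*\mathsf a$. By the mean value property, $A=e\mathsf a$ in $\Lambda$.

The Aharonov-Bohm situation is the one where $\operatorname{curl}\mathsf a=0$ in $\Lambda$. For example, let $J_1=\operatorname{curl}B$ be a toroidal coil, with $B$ divergence free and supported in the interior of $K$. Let $J_2,\dots,J_n$ be supported in balls disjoint from the support of $B$, and let $\ell_2=\dots=\ell_n=0$. Then $\operatorname{curl}\mathsf a$ is a multiple of $B(\cdot/L)$.

The exterior of a ball is simply connected, so a gauge transformation brings us to the following setting.

**ASSUMPTION 2.1.** $A$ is real and smooth, $\operatorname{curl}A=0$ in $\Lambda$, and $A=0$ outside $B_{RL}$.

The term $M$ is the back reaction. We call the magnet *rigid* if $M=0$. This is the limit of infinite inertia at fixed currents.

If $\xi\in\mathcal D$ has compact support in an open subset of $\Lambda$ where $A=\nabla\lambda$, then
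$$e^{i\lambda}\xi\in D(H(A)),\qquad H(A)e^{i\lambda}\xi=e^{i\lambda}(H_0+M)\xi .\tag{2.5}$$

### 2.4 The Comoving Hamiltonian

Fix $u\in\mathbb R^3$ with $0<|u|<1$. In the identity $P=\Pi+\Phi(G_x)+P_f$, the first two terms are infinitesimally form bounded by $H_0$, and $\pm u\cdot P_f\le|u|H_0$. So $\pm u\cdot P\le\frac{1+|u|}2H_0+C$. Since $H_0$ and $P$ commute, we can define
$$E_u=\inf\operatorname{spec}(H_0-u\cdot P),\qquad T=H_0-u\cdot P-E_u\ge0 .$$
The operator $T$ is self-adjoint on $\mathcal D$, and $c(H_0+1)\le T+1\le C(H_0+1)$. We put $Y=\Pi-u$ and $\omega_u=\omega-u\cdot k\ge(1-|u|)\omega$.

**LEMMA 2.2.** *For $q\in\mathbb R^3$, $\kappa>0$ and $\xi\in\mathcal Q$,*
$$e^{-iq\cdot x}Te^{iq\cdot x}\le2T+q^2,\qquad \|(T+\kappa)^{-1}Y_j\xi\|\le\kappa^{-1}\|(T+\kappa)^{1/2}\xi\| .\tag{2.6}$$

*Proof:* We have $0\le e^{-iq\cdot x}Te^{iq\cdot x}=T+q\cdot Y+q^2/2$ for all $q$. Hence $\pm q\cdot Y\le T+q^2/2$, which gives the first bound. Taking $|q|=\sqrt{2\kappa}$ we get $\|(T+\kappa)^{-1/2}Y_j(T+\kappa)^{-1/2}\|\le(2\kappa)^{-1/2}$, which gives the second. □

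**LEMMA 2.3.** *Let $H_f^\kappa=d\Gamma(\omega1_{\omega\le\kappa})$ and $m_L=\min(L\omega,(L\omega)^{-1})$. For all $\kappa>0$,*
$$H_f^\kappa\le C(T+\kappa),\qquad d\Gamma(m_L)\le C(1+LT).\tag{2.7}$$

*Proof:* We may suppose that $\kappa\le1$. Factor $\mathcal F$ into the modes with $\omega>\kappa$ and those with $\omega\le\kappa$. Let $T'$ be the form obtained from $T$ by deleting the latter from $G_x$, $H_f$ and $P_f$. It acts trivially on the second factor. By (2.1), the deleted field $\Phi^<=\Phi(1_{\omega\le\kappa}G_x)$ satisfies
$$\|\Phi^<\xi\|^2\le C\kappa\langle\xi,(H_f^\kappa+\kappa)\xi\rangle .$$
On unit vectors whose second factor is the vacuum, the forms $T$ and $T'$ differ by $O(\kappa^2)$. Therefore $T'\ge-C\kappa^2$. For a general $\xi\in\mathcal Q$ it follows that
$$\langle\xi,T\xi\rangle\ge-C\kappa^2\|\xi\|^2+(1-|u|)\langle\xi,H_f^\kappa\xi\rangle-C\|(T+1)^{1/2}\xi\|\,\|\Phi^<\xi\| .$$
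The last product is at most $\frac{1-|u|}2\langle\xi,H_f^\kappa\xi\rangle+C\kappa\langle\xi,(T+1)\xi\rangle$. This proves the first bound. The second follows from it and from
$$m_L\le4\sum_{j\ge0}4^{-j}L\omega\,1_{L\omega\le2^j}.\qquad\square\tag{2.8}$$

## 3 Uniform Estimates

Fix $b\in\mathbb R^3$ such that the line $b+\mathbb Ru$ does not meet $K$. Choose $\theta>0$ with
$$4\theta<\min(|u|,1-|u|),\qquad \operatorname{dist}(b+su,K)\ge4\theta(1+|s|)\quad\text{for all }s\in\mathbb R .$$
We define
$$\tau=L+|t|,\qquad w(t,x)=u+\frac{x-Lb-tu}{\tau},\qquad \mathcal C=\{(t,x):|w-u|\le3\theta\}.$$
The sections of $\mathcal C$ at fixed time are balls at distance at least $\theta\tau$ from $LK$.

Take $\chi\in C_0^\infty(B_3;[0,1])$ with $\chi=1$ on $B_2$. Put $\chi_t=\chi((w-u)/\theta)$ and $X_t=\{x:|w-u|\ge2\theta\}$. Then
$$[H_0-i\partial_t,\chi_t]=-i\nabla\chi_t\cdot\Pi-\tfrac12\Delta\chi_t-i\partial_t\chi_t .$$
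Since $\|(\partial_j\chi_t)\Pi_j\xi\|^2=\langle1_{X_t}\xi,\Pi_j(\partial_j\chi_t)^2\Pi_j\xi\rangle$, we obtain
$$\|[H_0-i\partial_t,\chi_t]\xi\|\le C\tau^{-1}\|1_{X_t}\xi\|^{1/2}\|(T+1)\xi\|^{1/2},\qquad\xi\in\mathcal D.\tag{3.1}$$
For any $\psi\in\mathcal H$ we write $\psi_t=e^{-itH_0}\psi=e^{-itE_u}e^{-itu\cdot P}e^{-itT}\psi$. The factor $e^{-itu\cdot P}$ translates supports by $tu$.

### 3.1 Free Wave Packets

**LEMMA 3.1.** *Let $X,X'\subset\mathbb R^3$ be Borel sets at distance at least $d$. Then*
$$\|1_{X'}e^{-zT}1_X\|\le\exp\Big(-\frac{d^2}2\,\mathrm{Re}\frac1z\Big),\qquad\mathrm{Re}\,z>0,\tag{3.2}$$
*and $1_{X'}\cos(s\sqrt{2T})1_X=0$ for $|s|<d$.*

*Proof:* For a real, bounded, Lipschitz function $g(x)$,
$$\mathrm{Re}\langle e^{2g}\xi,T\xi\rangle=\|T^{1/2}e^g\xi\|^2-\tfrac12\|\,|\nabla g|\,e^g\xi\|^2 .$$
So $\|e^ge^{-sT}e^{-g}\|\le\exp(s\|\nabla g\|_\infty^2/2)$ for $s>0$. The choice $g=(d/s)\min(\operatorname{dist}(x,X),d)$ gives (3.2) for real $z$.

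Let $\xi,\xi'$ be unit vectors supported in $X,X'$. The function $e^{d^2\zeta/2}\langle\xi',e^{-T/\zeta}\xi\rangle$ is of exponential type for $\mathrm{Re}\,\zeta>0$. It is bounded by one on the imaginary axis and on the positive axis. The Phragmén-Lindelöf theorem in each quadrant gives (3.2). Finally,
$$e^{-T/\zeta}=(2\zeta/\pi)^{1/2}\int_0^\infty e^{-\zeta s^2/2}\cos(s\sqrt{2T})\,ds .$$
The last assertion follows from (3.2) and the Paley-Wiener theorem for the Laplace transform in the variable $s^2/2$. □

Thus, if $\|\varphi\|\le1$, $\varphi$ is supported in $B_r(Lb)$ and $\psi=e^{-\beta T}\varphi$, then
$$\|1_{|x-Lb-tu|\ge r+d}\,\psi_t\|\le\exp\Big(-\frac{\beta d^2}{2(\beta^2+t^2)}\Big),\qquad t\in\mathbb R.\tag{3.3}$$
These states take the place of Gaussian wave packets. The next lemma shows that they can have norm close to one.

**LEMMA 3.2.** *For each $r>0$ there is a unit vector $\varphi\in\mathcal Q$, supported in $B_r(Lb)$, with $\langle\varphi,T\varphi\rangle\le5r^{-2}$. It satisfies $\|e^{-\beta T}\varphi-\varphi\|^2\le5\beta r^{-2}$.*

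*Proof:* Take a real $g\in C_0^\infty(B_r)$ with $\|g\|=1$ and $\|\nabla g\|^2<10r^{-2}$, and let $g_y=g(\cdot-y)$. For a unit vector $\xi\in\mathcal Q$ we have $\int\|g_y\xi\|^2dy=1$ and
$$\int\langle g_y\xi,Tg_y\xi\rangle\,dy=\langle\xi,T\xi\rangle+\tfrac12\|\nabla g\|^2 .$$
Since $\inf\operatorname{spec}T=0$, some $g_y\xi$ has the required energy after normalization. We translate it with the group generated by $P$. The last bound follows from $(1-e^{-s})^2\le s$. □

We also need to know that the photons of wavelength $L$ form the Bloch-Nordsieck cloud $v_x(k)=u\cdot G_x(k)/\omega_u$.

**LEMMA 3.3.** *Let $\beta=L^{5/4}$ and $\psi=e^{-\beta T}\varphi$. Uniformly in $t$ and in $\|\varphi\|\le1$,*
$$\lim_{L\to\infty}\int m_L\,\|(a(k)-v_x(k))\psi_t\|^2\,dk=0 .$$

*Proof:* We have $\|T^s\psi_t\|\le C_s\beta^{-s}$ and $|v_x|\le C\omega^{-3/2}$. Fix $0<\delta<1$. By (2.7) and (2.8), the region outside $\delta\le L\omega\le1/\delta$ contributes at most $C(\delta+L/\beta)$.

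Inside this region we commute $a(k)$ with $T$, using $[a(k),\Pi]=-G_x(k)$. For almost every $k$ this gives
$$(a(k)-v_x)\psi_t=(T+\omega_u)^{-1}\big[a(k)T\psi_t+Y\cdot G_x\psi_t-Tv_x\psi_t+O(\omega^{1/2})\big].$$
The last term comes from $[\mathbf p,G_x(k)]$.

By (2.7), the first term in the bracket contributes at most $C_\delta L^2\|(1+LT)^{1/2}T\psi_t\|^2\le C_\delta L^2/\beta^2$ to the integral. By (2.6),
$$\|(T+\omega_u)^{-1}Y\cdot G_x\psi_t\|\le C\omega^{-3/2}(\omega+\beta^{-1})^{1/2},$$
$$\|(T+\omega_u)^{-1}Tv_x\psi_t\|\le\omega_u^{-1/2}\|T^{1/2}v_x\psi_t\|\le C\omega^{-3/2}\big(\omega+(\beta\omega)^{-1}\big)^{1/2}.$$
So the last three terms are bounded by $C_\delta L^{-1/8}\omega^{-3/2}$, and they contribute at most $C_\delta L^{-1/4}$. Let $L\to\infty$ and then $\delta\to0$. □

### 3.2 Soft Operators

Put $|f|_N=\|((L\omega)^{-1/2}+(L\omega)^N)f\|$. We say that $\mathcal B=\Phi(f(t,x))+\mu(t,x)$, with $\mu$ real, is *soft of size* $\delta=\delta(t)$ if, for all $N$ and all multi-indices $\nu$,
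$$|\partial_{t,x}^\nu f|_N+|\partial_{t,x}^\nu\mu|\le C_{\nu,N}L^{-|\nu|}\delta .$$

**LEMMA 3.4.** *Let $\mathcal B,\mathcal B'$ be soft of sizes $\delta,\delta'$, for all $x\in\mathbb R^3$. Then $\partial_t\mathcal B$, $i[H_f,\mathcal B]$, $i[P_j,\mathcal B]$ and $i[\Pi_j,\mathcal B]$ are soft of size $\delta/L$, and*
$$\|\mathcal B\xi\|\le C\delta\|(1+LT)^{1/2}\xi\| .\tag{3.4}$$
*Moreover, if $\|(T+1)\xi\|\le1$,*
$$\|\Pi_j\mathcal B\xi\|\le C\delta L^{1/2},\qquad\|\mathcal B\mathcal B'\xi\|\le C\delta\delta'L,\qquad\|[T,\mathcal B]\xi\|\le C\delta L^{-1/2}.\tag{3.5}$$
*In particular, $\mathcal B$ maps $D(T^2)$ into $\mathcal D$.*

*Proof:* The commutators with $H_f$ and $P_f$ multiply $f$ by $i\omega$ and $ik$, and $\mathbf p$ differentiates it. The commutator with $\Phi(G_x)$ gives the function $\{G_x,f\}$. This function is soft of size $\delta/L$, by the Schwarz inequality and $|\partial_x^\nu G_x|\le C\omega^{|\nu|-1/2}$.

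The bound (3.4) follows from (2.1) and (2.7). Since $\Pi_j:\mathcal D\to\mathcal Q$, it gives $\|\mathcal B\Pi_j\xi\|\le C\delta L^{1/2}$, and hence the first bound in (3.5). The second follows from (2.1) and $\|f\|_\omega\le CL^{1/2}|f|_1$.

As a form on $\mathcal D$, $[T,\mathcal B]$ is a sum of terms $\mathcal B''$ and $\mathcal B''\Pi_j$ with constant matrix coefficients, where $\mathcal B''$ is soft of size $\delta/L$. This gives the third bound. □

### 3.3 The Response of the Magnet

Let $H_M=H_f+M$. The double commutator $[\Phi(g_j),[\Phi(g_j),H_f]]$ is a number, so $\|(H_f+sM)\xi\|^2\ge\|H_f\xi\|^2-C\|\xi\|^2$ for $0\le s\le1$. Finitely many applications of the Kato-Rellich theorem show that $H_M$ is self-adjoint on $D(H_f)$.

Since $H_M$ is quadratic, $e^{itH_M}\Phi(f)e^{-itH_M}=\Phi(S_tf)$. Here $S_t$ is the real-linear group generated by $f\mapsto i\omega f+\sum_j\{g_j,f\}g_j$, and
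$$S_tf=e^{it\omega}f+\sum_j\int_0^t\{g_j,e^{i(t-s)\omega}f\}\,S_sg_j\,ds .\tag{3.6}$$

For the moment let $w$ be a parameter with $|w-u|\le3\theta$. Consider a classical charge on the world line
$$\gamma(s)=L(b-u)+(L+s)w,\qquad s\ge0 .$$
Then $|w|\le1-\theta$ and $\operatorname{dist}(\gamma(s),LK)\ge\theta(L+s)$. Put $h_s=w\cdot G_{\gamma(s)}$ and
$$D_j(s,y)=\{g_j,e^{is\omega}G_y\},\qquad\alpha_j(t,s)=\int_s^tw\cdot D_j(s'-s,\gamma(s'))\,ds',$$
$$\zeta_t=\int_0^te^{is\omega}h_s\,ds,\qquad z_t=\sum_j\int_0^t\alpha_j(t,s)\,S_sg_j\,ds .$$
By (3.6), $\zeta_t+z_t=\int_0^tS_sh_s\,ds$.

Let $U_0(t)$ and $U_M(t)$ be the propagators from $0$ to $t$ of $H_f-\Phi(h_t)$ and $H_M-\Phi(h_t)$. Up to phases that are smooth in $(t,w)$, they are $e^{-itH_f}e^{i\Phi(\zeta_t)}$ and $e^{-itH_M}e^{i\Phi(\zeta_t+z_t)}$.

For $(t,x)\in\mathcal C$ with $t\ge0$ we now set $w=w(t,x)$, so that $\gamma(t)=x$. We define the unitary operator on $\mathcal F$
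$$V(t,x)=U_M(t)U_0(t)^*=e^{i\vartheta(t,x)}\,e^{-itH_M}e^{i\Phi(z_t)}e^{itH_f}.\tag{3.7}$$
It does not depend on $A$, and it is the identity if $t=0$ or $M=0$. For $0\le s\le t$ let
$$Q_j(s)=U_0(t)U_M(s)^*\Phi(g_j)U_M(s)U_0(t)^*=\Phi(e^{-it\omega}S_sg_j)+\{\zeta_t-\zeta_s-z_s,\,S_sg_j\},\tag{3.8}$$
where the same $w=w(t,x)$ is used in all factors. Finally, put
$$\mathcal B=\sum_j\int_0^t\nabla_x\alpha_j(t,s)\,Q_j(s)\,ds,\qquad\mathcal B^{\rm rad}=\sum_j\int_0^tD_j(t-s,x)\,Q_j(s)\,ds,\qquad\mathcal A=\mathcal B^{\rm rad}-\mathcal B .$$

**LEMMA 3.5.** *On $\mathcal C\cap\{t\ge0\}$, the components of $\mathcal B$ and $\mathcal A$ are soft of size $1/\tau$. Moreover, $|z_t|_N\le C_N$ and $|\nabla_xz_t|_N\le C_N/\tau$.*

*Proof:* A dilation reduces the lemma to $L=1$, with $\rho$ replaced by $L^3\rho(L\,\cdot)$. We only use that $\hat\rho$ is bounded and that $\rho*J_j$ stays in a bounded subset of $C_0^\infty(K)$. We absorb $I_j^{-1/2}$ into $J_j$.

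*Step 1: the group $S_s$.* On divergence-free fields define the positive operator $\varpi$ by $\varpi^2=-\Delta+\sum_j|J_j\rangle\langle J_j|$. Then
$$S_sg_j=(\cos(s\varpi)J_j)^\sharp+i\omega\,(\varpi^{-1}\sin(s\varpi)J_j)^\sharp .$$
We have $-\Delta\le\varpi^2\le C(-\Delta)$, and the domain of $\varpi^{2N}$ is the Sobolev space of order $2N$. Hence
$$|S_sg_j|_N\le C_N\quad\text{for all }s.\tag{3.9}$$

*Step 2: the kernels.* We have $D_j(s,\cdot)=-e|\nabla|^{-1}\sin(s|\nabla|)\,\rho*J_j$. By Kirchhoff's formula, for $s\ge0$ this function vanishes unless $|s-|y||\le R$ and $s\ge\operatorname{dist}(y,K)$. All its derivatives are $O((1+|y|)^{-1})$.

The function $s'-|\gamma(s')|$ increases at a rate at least $\theta$. All derivatives of positive order of $w(t,x)$ are $O(1/\tau)$. There are three cases.

- If $s>t-|x|+R$, then $\alpha_j=0$.
- If $|s-t+|x||\le R$, only $t-2R/\theta\le s'\le t$ contributes to $\alpha_j$. The $(t,x)$-derivatives of $\gamma(s')$ are bounded. So $\alpha_j$ and all its $(t,x)$-derivatives are $O(1/\tau)$.
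- If $s<t-|x|-R$, the upper limit in $\alpha_j$ can be replaced by $\infty$. This produces the potential of a uniformly moving charge:
$$\alpha_j=-e\int w\cdot(\rho*J_j)(y)\,\phi_w(y-\gamma(s))\,dy,\qquad\phi_w(y)=\frac1{4\pi\sqrt{(1-w^2)y^2+(w\cdot y)^2}} .$$
Since $\int\rho*J_j=0$ and $\phi_w$ is homogeneous of degree $-1$, we get $|\partial_w^\nu\alpha_j|\le C_\nu(1+s)^{-2}$.

It follows that
$$\int_0^t|\alpha_j|\,ds\le C,\qquad\int_0^t\big(|\partial^\nu_{t,x}\nabla_x\alpha_j|+|\partial^\nu_{t,x}D_j(t-s,x)|\big)\,ds\le C_\nu/\tau .\tag{3.10}$$
The integrands vanish for $s$ near $t$. Together with (3.9), this proves the bounds on $z_t$. Applied at time $s$, it also gives $|\partial_w^\nu z_s|_N\le C(1+s)^{|\nu|}$.

*Step 3: the operators $Q_j(s)$.* We have
$$\zeta_s=\frac{w\cdot(e^{is\omega}G_{\gamma(s)}-G_{\gamma(0)})}{i(\omega-w\cdot k)} .$$
After the substitution $w=w(t,x)$, each factor $1+s\le\tau$ produced by $\partial_w$ comes with a factor $O(1/\tau)$. So the $(t,x)$-derivatives of $z_s$ are bounded in norm. Those of $\zeta_s$ and $\zeta_t$ are bounded pointwise by $C\omega^{-3/2}(1+\omega)^{|\nu|}$.

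The function $\omega^{-1}$ is locally square integrable. Therefore (3.8) and (3.9) show that $Q_j(s)$ is soft of size one, uniformly in $s$. The lemma now follows from (3.10). □

By (3.7) and (2.1), $V$ preserves the vectors in $\mathcal D$ that are supported inside the section of $\mathcal C$, and it is strongly differentiable in $t$ on them.

**LEMMA 3.6.** *On such vectors,*
$$V^*(H_0+M-i\partial_t)V=\mathcal L:=H_0-i\partial_t-Y\cdot\mathcal A+\mathcal R,\tag{3.11}$$
*where*
$$\mathcal R=(w-u)\cdot\mathcal A+\tfrac12(\sigma\cdot\mathcal A)^2-\tfrac12\sum_{i,j}\sigma_i\sigma_j[\mathcal A_i,\Pi_j].$$
*Moreover, $V^*\nabla_xV=i\mathcal B$.*

*Proof:* Differentiate $U(s)^*\Phi(e^{i(s'-s)\omega}f)U(s)$ in $s$, for $U=U_M$ and for $U=U_0$. The source $h_s$ contributes the same number in both cases. Subtracting and integrating,
$$U_0(t)\big[U_M(s')^*\Phi(f)U_M(s')-U_0(s')^*\Phi(f)U_0(s')\big]U_0(t)^*=\sum_j\int_0^{s'}\{g_j,e^{i(s'-s)\omega}f\}\,Q_j(s)\,ds .\tag{3.12}$$
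With $s'=t$ and $f=G_x$, this gives $V^*\Phi(G_x)V=\Phi(G_x)+\mathcal B^{\rm rad}$.

Both propagators satisfy
$$U(t)^*\nabla_wU(t)=i\int_0^tU(s')^*\Phi(\nabla_wh_{s'})U(s')\,ds' .$$
Since $\nabla_x=\tau^{-1}\nabla_w$, (3.12) with $f=\nabla_wh_{s'}$ gives $V^*\nabla_xV=i\mathcal B$. Thus $V^*\Pi V=\Pi-\mathcal A$.

At fixed $w$ we have $i\partial_tV=(H_M-\Phi(h_t))V-V(H_f-\Phi(h_t))$. Also $\partial_tw=-w/\tau$. Therefore, at fixed $x$,
$$V^*(H_M-i\partial_t)V=H_f-i\partial_t+w\cdot\mathcal B^{\rm rad}-w\cdot\mathcal B .$$
Expanding $\frac12(\sigma\cdot(\Pi-\mathcal A))^2+w\cdot\mathcal A$ gives (3.11). □

In (3.11) the mean velocity $u$ no longer multiplies $\mathcal A$. What remains is the fluctuation $Y$, which Lemma 2.2 controls.

## 4 The Aharonov-Bohm Effect

For $(t,x)\in\mathcal C$ we define
$$\lambda(t,x)=\int_{-\infty}^tu\cdot A(Lb+su)\,ds+\int_{[Lb+tu,\,x]}A,\qquad F=\int_{-\infty}^\infty u\cdot A(Lb+su)\,ds .$$
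The sections of $\mathcal C$ are balls in $\Lambda$, so $\nabla\lambda=A$ and $\partial_t\lambda=0$. Moreover, $\lambda=0$ for $t\le-CL$ and $\lambda=F$ for $t\ge CL$. For two lines, $F_2-F_1$ is $e$ times the flux of $\operatorname{curl}\mathsf a$ enclosed between them.

**DEFINITION 4.1.** The Aharonov-Bohm Ansatz associated with $\psi\in\mathcal H$ is
$$\Psi_{AB}(t)=e^{i\lambda}\,\chi_t\,V(t,x)\,e^{-itH_0}\psi,\qquad t\ge0 .$$
For a rigid magnet $V=1$, and we use the formula for all $t\in\mathbb R$.

### 4.1 The Rigid Magnet

We write $W_\pm\psi=\lim_{t\to\pm\infty}e^{itH(A)}1_\Lambda e^{-itH_0}\psi$ when the limits exist. Fix $f\in C_0^\infty(\mathbb R;[0,1])$ with $f=1$ near zero and $f=0$ on $[\theta^2/8,\infty)$.

**THEOREM 4.2.** *Let $M=0$ and $0\le\beta\le L$. Let $\psi=f(T)e^{-\beta T}\varphi$, where $\|\varphi\|\le1$ and $\varphi$ is supported in $B_{\theta L}(Lb)$. Then $W_\pm\psi$ exist, and for every $N$,*
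$$\sup_{t\in\mathbb R}\|e^{-itH(A)}W_-\psi-\Psi_{AB}(t)\|+\|W_-\psi-e^{iF}W_+\psi\|\le C_Ne^{-c\beta}L^{-N}.$$

The second term says that scattering multiplies $\psi$ by $e^{iF}$. For $\beta=L$ the error is exponentially small, and by Lemma 3.2 we can have $\|\psi\|\to1$.

*Proof:* We have $\|(1-f(T))e^{-\beta T}\|\le e^{-c\beta}$. Hence (3.3), with $d=\theta\tau$, gives $\|1_{X_t}\psi_t\|\le2e^{-c\beta}$.

Next, let $h(y)=f(y^2/2)e^{-(\beta+it)y^2/2}$, so that
$$e^{-itT}\psi=(2\pi)^{-1/2}\int\hat h(s)\cos(s\sqrt{2T})\varphi\,ds .$$
By Lemma 3.1, only $|s|\ge\theta\tau$ contributes to $1_{X_t}\psi_t$. For these $s$ we have $|ty+s|\ge|s|/2$ on the support of $h$. Integration by parts gives $|\hat h(s)|\le C_N(\sqrt L/|s|)^N$. So $\|1_{X_t}\psi_t\|\le C_N\tau^{-N}$ for all $N$.

We insert the geometric mean of the two bounds in (3.1). By (2.5),
$$\Big\|\frac d{dt}\,e^{itH(A)}\Psi_{AB}(t)\Big\|\le C_Ne^{-c\beta}\tau^{-N-1}.$$
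So $e^{itH(A)}\Psi_{AB}(t)$ has limits at $-\infty$ and at $+\infty$. Since $(1-\chi_t)\psi_t\to0$, these limits are $W_-\psi$ and $e^{iF}W_+\psi$. Integrating in $t$ proves the theorem. □

### 4.2 The Dynamical Magnet

**THEOREM 4.3.** *Let the circuits be arbitrary, and let $\beta=L^{5/4}$ and $0<r\le\theta L$. Let $\psi=e^{-\beta T}\varphi$, where $\|\varphi\|\le1$ and $\varphi$ is supported in $B_r(Lb)$. Then, for all $t\ge0$,*
$$\|e^{-itH(A)}\Psi_{AB}(0)-\Psi_{AB}(t)\|\le C\Big(\frac rL+\frac{\log(2+t/L)}{L^{1/4}}\Big).$$

By Lemma 3.2 we can take $r=L^{3/4}$ and have $\|\psi\|\to1$.

*Proof:* We multiply $\mathcal A$ by a smooth function of $w$ that is supported in $|w-u|<3\theta$ and equals one near the support of $\chi_t$. Then $\mathcal A$ is soft of size $1/\tau$ for all $x$. The term $Y\cdot\mathcal A\psi_t$ in (3.11) is of order $1/\tau$, which is too large. We cancel it with a corrector.

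*Step 1: the corrector.* Put
$$\kappa=L^{-1/2},\qquad\xi=\mathcal A\psi_t,\qquad\eta=(T+\kappa)^{-1}Y\cdot\xi .$$
Since $\|T^s\psi_t\|\le C_s\beta^{-s}$, Lemma 3.4 gives
$$\|\xi\|\le C/\tau,\qquad\|\mathcal AT\psi_t\|\le C/(L\tau),\qquad\|T\xi\|\le C\kappa/\tau .$$
So $\|(T+\kappa)^{1/2}\xi\|\le C\kappa^{1/2}/\tau$. By (2.6), the bound $\|T\eta\|\le\|Y\cdot\xi\|$ and (3.4),
$$\|(T+1)\eta\|\le CL^{1/4}/\tau,\qquad\|\mathcal A_i\xi_j\|\le CL^{1/4}/\tau^2 .\tag{4.1}$$

Write $H_0-i\partial_t=T+Z$, with $Z=u\cdot P+E_u-i\partial_t$. Then $Z\psi_t=-T\psi_t$, and Lemma 3.4 gives $\|Z\xi\|\le C/(L\tau)$. The operator $Z$ commutes with $(T+\kappa)^{-1}Y_j$, which has norm at most $C/\kappa$. Hence $\|Z\eta\|\le CL^{-1/2}/\tau$.

*Step 2: the remainder.* By the definition of $\eta$,
$$\mathcal L(\psi_t+\eta)=\mathcal R\psi_t-\kappa\eta+Z\eta+(\mathcal R-Y\cdot\mathcal A)\eta .$$
By Lemma 3.4, the last term is at most $CL^{1/2}\tau^{-1}\|(T+1)\eta\|$. So the last three terms are $O(L^{-1/4}/\tau)$. By (4.1) and (3.4), the same bound holds for the second and third terms of $\mathcal R\psi_t$.

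It remains to estimate $(w-u)\cdot\xi$. Let $X=\{x:|w-u|\ge r/\tau+L^{-1/4}\}$. Since $\beta^2+t^2\le L^{1/2}\tau^2$, (3.3) gives
$$\|1_X\psi_t\|\le\exp(-L^{1/4}/2).\tag{4.2}$$
We have $\|1_X\xi_j\|^2=\langle1_X\psi_t,\mathcal A_j\xi_j\rangle$, and $|w-u|\le3\theta$ on the support of $\xi$. So (4.1) and (4.2) give
$$\|(w-u)\cdot\xi\|\le C(r/\tau+L^{-1/4})/\tau .$$

*Step 3: the cutoff.* We have $[\mathcal L,\chi_t]=[H_0-i\partial_t,\chi_t]+i\nabla\chi_t\cdot\mathcal A$ and $X_t\subset X$. By (3.1), (3.4), (4.1) and (4.2), this commutator applied to $\psi_t+\eta$ is $O(L^{-3/4}/\tau)$.

Let $\Theta_t=e^{i\lambda}V\chi_t(\psi_t+\eta)$. By (2.5) and (3.11), we have proved that
$$\|(H(A)-i\partial_t)\Theta_t\|\le C\big(r\tau^{-2}+L^{-1/4}\tau^{-1}\big).$$
Also $\|\Theta_t-\Psi_{AB}(t)\|\le CL^{-3/4}$ for all $t\ge0$. The theorem follows from Duhamel's formula. □

### 4.3 The Interference Fringes

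The operator $V$ depends on the line that the electron follows, so the photons carry information on its path. We now show that this does not destroy the interference. Consider two lines $b_j+\mathbb Ru$, $j=1,2$, that do not meet $K$. We label the corresponding objects with $j$.

**THEOREM 4.4.** *There is a function $\Xi$ on $\mathcal C_1\cap\mathcal C_2\cap\{t\ge0\}$, independent of $A$ and of the wave packets, with*
$$c\le|\Xi|\le1,\qquad|\nabla_x\Xi|\le C/L,$$
*and with the following property. Uniformly in $t\ge0$ and in $\psi_1,\psi_2$ as in Theorem 4.3,*
$$\lim_{L\to\infty}\int\Big|\langle\Psi_{AB,1}(t,x),\Psi_{AB,2}(t,x)\rangle-\chi_{1,t}\chi_{2,t}\,e^{i(\lambda_2-\lambda_1)}\,\Xi\,\langle\psi_{1,t}(x),\psi_{2,t}(x)\rangle\Big|\,dx=0 .$$
*The scalar products are those of $\mathbb C^2\otimes\mathcal F$. If $M=0$, then $\Xi=1$.*

*Proof:* The factor $e^{-itH_M}$ in (3.7) is common to both beams. Hence
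$$V_1^*V_2=e^{i\vartheta'}e^{i\Phi(h)},\qquad h=e^{-it\omega}(z_{2,t}-z_{1,t}),$$
with $\vartheta'$ real. We define
$$\Xi=\exp\big(i\vartheta'+2i\,\mathrm{Re}\langle h,v_x\rangle-\tfrac12\|h\|^2\big).$$
By Lemma 3.5, $|h|_N\le C_N$ and $|\nabla_xh|_N\le C_N/\tau$. So $c\le|\Xi|\le1$, and the gradients of $\|h\|^2$ and $\langle h,v_x\rangle$ are $O(1/L)$. By Lemma 3.6,
$$(V_1^*V_2)^*\nabla_x(V_1^*V_2)=i\big(\mathcal B_2-e^{-i\Phi(h)}\mathcal B_1e^{i\Phi(h)}\big).$$
The vacuum expectation of the right side is $O(1/\tau)$. That of the left side is $i\nabla\vartheta'+O(1/\tau)$. Thus $|\nabla\Xi|\le C/L$.

Fix $(t,x)$. Put $y(s)=\langle\psi_{1,t}(x),e^{is\Phi(h)}\psi_{2,t}(x)\rangle$ and $\tilde a=a(h)-\langle h,v_x\rangle$. Since $a(h)e^{is\Phi(h)}=e^{is\Phi(h)}(a(h)+is\|h\|^2)$,
$$\big|y'-(2i\,\mathrm{Re}\langle h,v_x\rangle-s\|h\|^2)\,y\big|\le\|\tilde a\psi_{1,t}(x)\|\,\|\psi_{2,t}(x)\|+\|\psi_{1,t}(x)\|\,\|\tilde a\psi_{2,t}(x)\| .$$
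We have $\|m_L^{-1/2}h\|\le C$. So by Lemma 3.3 the integral in $x$ of the right side tends to zero. Integrating the differential inequality over $0\le s\le1$ completes the proof. □

**THEOREM 4.5 (Existence of the Aharonov-Bohm effect).** *The following holds for almost every speed $|u|\in(0,1)$. Let the magnet and its circuits be arbitrary, and take two distinct lines parallel to $u$ that do not meet $K$. There is $c>0$ such that, for every $\epsilon>0$ and all sufficiently large $L$, there exist*

- *a unit vector $\Psi$ supported in front of the magnet, in $\{x\cdot u<-RL|u|\}$, and a time $t>0$,*
- *a probability density $\varrho$ and a wave vector $q$ with $\|\nabla\varrho\|_{L^1}\le\epsilon|q|$,*
- *a visibility $\mathsf v\in[c,1]$ and a phase $\vartheta_0$,*

*such that, for every $A$ that satisfies Assumption 2.1,*
$$\int\Big|\,\|(e^{-itH(A)}\Psi)(x)\|^2-\varrho(x)\big[1+\mathsf v\cos(q\cdot x+\vartheta_0+F_2-F_1)\big]\Big|\,dx\le\epsilon .$$
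*For a rigid magnet $\mathsf v=1$.*

The bound on $\nabla\varrho$ means that there are many fringes under the envelope $\varrho$.

*Proof:* Let $a$ be the vector of Lemma 5.1 whose transverse component is the displacement from the first line to the second. Take $b_1$ on the first line and $b_2=b_1+a$, with $b_j\cdot u<-(R+1)|u|$ for $j=1,2$. Then $\lambda_j(0,\cdot)=0$. These choices do not depend on $\epsilon$, and we may suppose that $\epsilon<\min(\theta,|a|/2)$.

Take $\varphi_1,\varphi_2$ from Lemma 5.1, translated by $Lb_1$. Let $\psi_j=e^{-\beta T}\varphi_j$ with $\beta=L^{5/4}$. As $\langle\varphi_j,T\varphi_j\rangle=O(L^{-2})$, we have $\psi_j-\varphi_j\to0$. The vector
$$2^{-1/2}\big(\Psi_{AB,1}(0)+\Psi_{AB,2}(0)\big)$$
does not depend on $A$, and its norm tends to one. We normalize it and call it $\Psi$.

Let $t=sL^2$, $q=p_*/L$ and $\varrho(x)=\|\varphi_1(x-tu)\|^2$. We apply Theorem 4.3 with $r=\epsilon L$. For large $L$ it replaces $e^{-itH(A)}\Psi$ by $2^{-1/2}(\Psi_{AB,1}(t)+\Psi_{AB,2}(t))$, with error $O(\epsilon)$. By Lemma 5.1, up to $O(\epsilon)$ in $L^1$,
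$$\|\psi_{1,t}(x)\|^2=\|\psi_{2,t}(x)\|^2=\varrho(x),\qquad\langle\psi_{1,t}(x),\psi_{2,t}(x)\rangle=e^{iq\cdot(x-Lb_1-tu)}\varrho(x).$$
The support of $\varrho$ lies in $B_{\epsilon L}(Lb_1+tu)$. Since $t/L\to\infty$, on this ball $\chi_{j,t}=1$ and $\lambda_j=F_j$, and $\Xi$ is constant up to $O(\epsilon)$. Theorem 4.4 now gives the result with $C\epsilon$ in place of $\epsilon$, where $\mathsf v=|\Xi(t,Lb_1+tu)|$. □

### 4.4 Physical Interpretation

The factors $e^{i\lambda}$ and $V(t,x)$ are unitary at each $x$. So, within the errors of Theorems 4.2 and 4.3, a single beam has the same position distribution as a free one. Neither the flux nor the induced currents deflect it or delay it, in agreement with [8].

With two beams, the back reaction and the flux act separately. The back reaction lowers the visibility by the factor $\exp(-\|z_{2,t}-z_{1,t}\|^2/2)$, and it adds a phase. Both are the same for all values of the fluxes. The flux enters only through $F_2-F_1$, with coefficient $e$, for every value of the coupling. In particular, screening circuits do not change this coefficient, whatever their number and however small their inertia.

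The results have the following limits. With back reaction the estimate is not uniform in time, although it reaches far beyond the time of order $L^2$ at which the fringes form. The constants depend on the circuits, so we do not treat the limit of a perfect shield. The circuits are neutral and lossless, so dissipation and the electrostatic screening discussed in [16] are outside the model. Theorem 4.5 excludes a null set of speeds, which Theorems 4.2–4.4 do not.

## 5 Appendix

Here we construct two free beams that start at a distance of order $L$ from each other and then cross.

**LEMMA 5.1.** *For almost every $|u|\in(0,1)$, each non-zero vector orthogonal to $u$ is the transverse component of a vector $a$ with the following property. For every $\epsilon>0$ there are $s>0$, $p_*\in\mathbb R^3$ and $g\in C_0^\infty(B_\epsilon)$, with $\|g\|=1$ and $\|\nabla g\|\le\epsilon|p_*|$, such that for all large $L$ there are $\varphi_1,\varphi_2\in\mathcal Q$ with*
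$$\|\varphi_1(x)\|=L^{-3/2}|g(x/L)|,\qquad\|\varphi_2(x)\|=L^{-3/2}|g(x/L-a)|,\qquad\langle\varphi_j,T\varphi_j\rangle\le C_\epsilon L^{-2},$$
$$\|e^{-isL^2T}\varphi_1-\varphi_1\|+\|e^{-isL^2T}\varphi_2-e^{ip_*\cdot x/L}\varphi_1\|\le\epsilon .$$

*Proof: Step 1: the fibers.* The function $u\mapsto E_u$ is concave and radial. So for almost every $|u|$ it has a second-order Taylor expansion at $u$. Then there is $p_0$ such that $E_{u+h}\ge E_u-p_0\cdot h-Ch^2$ for small $h$.

Conjugation by $e^{ix\cdot P_f}$ and the Fourier transform decompose $T$ over the total momentum. The fiber at $P=p_0+q$ acts on $\mathbb C^2\otimes\mathcal F$ and is
$$\mathsf T_q=\mathsf T_0+q\cdot y+q^2/2,\qquad y=p_0-u-P_f-\Phi(G_0).$$
The operator $y$ is bounded relative to $\mathsf T_0^{1/2}$. The definition of $E_{u+h}$ gives $\mathsf T_q\ge h\cdot q-Ch^2$. Optimizing in $h$, and arguing as in Lemma 2.2,
$$\mathsf T_q\ge c\min(q^2,|q|),\qquad\mathsf T_q\le2\mathsf T_0+q^2,\qquad\mathsf T_0\le2\mathsf T_q+q^2 .\tag{5.1}$$
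Since $\inf\operatorname{spec}T=0$, it follows that $\inf\operatorname{spec}\mathsf T_0=0$.

*Step 2: making zero an eigenvalue.* Fix a free ultrafilter on $\mathbb N$. The bounded sequences in $\mathbb C^2\otimes\mathcal F$, modulo those that tend to zero along it, form a Hilbert space. Bounded operators act on this space termwise.

Let $\mathsf R=(\mathsf T_0+1)^{-1/2}$, and let $\mathcal K$ be the closure of its range in this space. On $\mathcal K$ we have $\mathsf R=(\mathsf T_0'+1)^{-1/2}$ for a self-adjoint operator $\mathsf T_0'\ge0$. Define a symmetric operator $y'$ on $\mathsf R\mathcal K$ by letting $y'\mathsf R$ be the compression to $\mathcal K$ of the bounded operator $y\mathsf R$. Put $\mathsf T_q'=\mathsf T_0'+q\cdot y'+q^2/2$. The identity
$$(\mathsf T_q+1)^{-1}=\mathsf R\big(1+\mathsf R(q\cdot y+q^2/2)\mathsf R\big)^{-1}\mathsf R$$
shows that $(\mathsf T_q+1)^{-1}$ acts on $\mathcal K$ as $(\mathsf T'_q+1)^{-1}$. The same then holds for all continuous functions of $\mathsf T_q$ that vanish at infinity, and (5.1) persists.

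A sequence of approximate ground states shows that $\mathcal G=\ker\mathsf T_0'$ is not zero. We omit the primes in Steps 3 and 4.

*Step 3: the effective dynamics.* Let $\Omega\in\mathcal G$, $p\in\mathbb R^3$ and $\eta\in D(\mathsf T_0)$. Evaluate the first inequality in (5.1), with $q=\delta p$, on $\Omega-\delta\eta$, and expand in $\delta$. The first-order term must vanish, and the second-order term gives
$$2\,\mathrm{Re}\langle\eta,p\cdot y\,\Omega\rangle-\langle\eta,\mathsf T_0\eta\rangle\le(\tfrac12-c)\,p^2\|\Omega\|^2 .$$
So $p\cdot y\,\Omega$ is orthogonal to $\mathcal G$ and belongs to $D(\mathsf T_0^{-1/2})$. The formula
$$\langle\Omega,\mathcal E(p)\Omega\rangle=\tfrac12p^2\|\Omega\|^2-\|\mathsf T_0^{-1/2}p\cdot y\,\Omega\|^2$$
defines an operator on $\mathcal G$, quadratic in $p$, with $cp^2\le\mathcal E(p)\le p^2/2$.

Put $\mathsf T^L=L^2\mathsf T_{p/L}$ and $\eta_\kappa=(\mathsf T_0+\kappa)^{-1}p\cdot y\,\Omega$. At fixed $\kappa>0$,
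$$(\mathsf T^L+1)(\Omega-\eta_\kappa/L)=L\kappa\eta_\kappa+(1+p^2/2)\Omega-p\cdot y\,\eta_\kappa+O(1/L).$$
By (5.1), $\|(\mathsf T^L+1)^{-1}\xi\|\le C_p\|(L^2\mathsf T_0+1)^{-1/2}\xi\|$. The operator $(L^2\mathsf T_0+1)^{-1/2}$ tends strongly to the projection $\mathcal P$ onto $\mathcal G$. Hence
$$\limsup_{L\to\infty}\|\Omega-(\mathsf T^L+1)^{-1}(\mathcal E(p)+1)\Omega\|\le C_p\Big(\|\kappa\mathsf T_0^{-1/2}\eta_\kappa\|+\|\tfrac12p^2\Omega-\mathcal P\,p\cdot y\,\eta_\kappa-\mathcal E(p)\Omega\|\Big).$$
As $\kappa\to0$, the first term tends to zero by dominated convergence. The second tends to zero by the monotone convergence theorem for operators on $\mathcal G$.

Thus $(\mathsf T^L+1)^{-1}\to(\mathcal E(p)+1)^{-1}$ strongly on $\mathcal G$. The powers converge too, and therefore so do all bounded continuous functions. In particular,
$$\lim_{L\to\infty}e^{-isL^2\mathsf T_{p/L}}\Omega=e^{-is\mathcal E(p)}\Omega,\qquad\Omega\in\mathcal G.\tag{5.2}$$

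*Step 4: the crossing.* Let $d(p)=\inf\operatorname{spec}\mathcal E(p)$. This function is locally Lipschitz and homogeneous of degree two. At almost every unit vector $\mathbf n$ it is differentiable, with $\mathbf n\cdot\nabla d(\mathbf n)\ge2c$ and $|\nabla d(\mathbf n)|\le1$. We choose such an $\mathbf n$ almost orthogonal to $u$. Then $\nabla d(\mathbf n)$ is not parallel to $u$.

Put $a=-s_1\nabla d(\mathbf n)$ with $s_1>0$. The operator $T$ commutes with the rotations around $u$. So we obtain any non-zero transverse component by choosing $s_1$ and rotating the final vectors.

Take unit vectors $\Omega\in\mathcal G$ with $\langle\Omega,\mathcal E(\mathbf n)\Omega\rangle\to d(\mathbf n)$. Along a subsequence, the quadratic forms $d_\Omega(p)=\langle\Omega,\mathcal E(p)\Omega\rangle$ converge to a form $d_*\ge d$ with $d_*(\mathbf n)=d(\mathbf n)$. Hence $\nabla d_*(\mathbf n)=\nabla d(\mathbf n)$. Since $|e^{-it}-1|^2\le2|t|$,
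$$\|(e^{-is\mathcal E(p)}-e^{-isd(p)})\Omega\|^2\le2s\,(d_\Omega(p)-d(p)).\tag{5.3}$$
Let $p_*=N\mathbf n$ and $s=s_1/N$. For fixed $h\in\mathbb R^3$, as $N\to\infty$,
$$s(d_*-d)(p_*+h)\to0,\qquad s\big(d(p_*+h)-d(p_*)\big)\to-a\cdot h,\qquad s\mathcal E(h)\to0 .$$

Fix $g\in C_0^\infty(B_\epsilon)$ with $\|g\|=1$. Put $g_1=g$ and $g_2(x)=e^{isd(p_*)}e^{ip_*\cdot x}g(x-a)$. We choose first $N$ large and then $\Omega$ far along the subsequence. By (5.3) and dominated convergence we obtain, in $L^2(\mathbb R^3;\mathcal G)$,
$$\|e^{-is\mathcal E(\mathbf p)}g_1\Omega-g\Omega\|+\|e^{-is\mathcal E(\mathbf p)}g_2\Omega-e^{ip_*\cdot x}g\Omega\|<\epsilon .\tag{5.4}$$
We can also require $\|\nabla g\|\le\epsilon N$. By (5.2), for all large $L$ the inequality (5.4) remains true with $L^2\mathsf T_{\mathbf p/L}$ in place of $\mathcal E(\mathbf p)$.

*Step 5: return to Fock space.* Fix such an $L$. Represent $\Omega$ by unit vectors $\Omega_m$ in the spectral subspace $\mathsf T_0\le1$, with $\mathsf T_0\Omega_m\to0$ along the ultrafilter. By Duhamel's formula and (5.1), the functions $p\mapsto e^{-isL^2\mathsf T_{p/L}}\Omega_m$ are locally Lipschitz, uniformly in $m$. So the limit along the ultrafilter commutes with the integrals in $p$ that give the norms in (5.4).

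Hence there is $m$ such that $\langle\Omega_m,\mathsf T_0\Omega_m\rangle\le L^{-2}$ and (5.4) holds for $\Omega_m$ and $L^2\mathsf T_{\mathbf p/L}$. The vectors
$$\varphi_j(x)=L^{-3/2}g_j(x/L)\,e^{ix\cdot(p_0-P_f)}\,\Omega_m$$
have the stated properties. The bound on their energy follows from (5.1). □
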